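\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dlog}{\operatorname{dlog}}

\newtheorem*{ECtheorem}{End Curve Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The End Curve Theorem with one end curve missing}
\author{Claude}
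\date{Autonomous unpublished manuscript}

\begin{abstract}
Neumann and Wahl proved that a normal surface singularity with
rational homology sphere link is a splice quotient if all $t$ leaves
of its resolution graph have end curve functions. We prove that it is
a splice quotient if and only if it is $\Q$--Gorenstein and $t-1$ of
the leaves have end curve functions. The canonical divisor $K$ may be
replaced here by $K-cC$, where $C$ is an end curve at the last leaf
and $c$ is any rational number outside an explicit finite set.

Both the number $t-1$ and the range of $c$ are optimal. In fact, for
every shape of splice diagram, the leaves without end curve function
on a Gorenstein singularity can form any set which is not a singleton.
\end{abstract}
\maketitle

Let $(X,o)$ be a normal complex surface singularity whose link is a
rational homology sphere ($\Q$HS). Let $\Gamma$ be its minimal good
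resolution graph and $t$ the number of leaves of $\Gamma$. An
\emph{end curve} for a leaf is a smooth curve germ in the resolution
which crosses the exceptional curve of that leaf transversally and
meets no other exceptional curve. An \emph{end curve function} is a
function on $X$ whose zero set is the image of an end curve. We call a
leaf \emph{bad} if it has no end curve function.

The \emph{splice quotients} of Neumann and Wahl \cite{nw1} are the
singularities whose universal abelian cover is a complete intersection
in $\C^t$ with equations and diagonal group action of an explicit form
determined by $\Gamma$. Their End Curve Theorem \cite{nw3} says that
$(X,o)$ is a splice quotient exactly when no leaf is bad.

Every splice quotient is $\Q$--Gorenstein. This property is often
known in advance, for instance for hypersurfaces, whereas end curve
functions have to be found one at a time. One may therefore ask how
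many of them are needed for a $\Q$--Gorenstein singularity. The answer
is $t-1$.

We leave aside cyclic quotient singularities, which have no bad
leaves, so $\Gamma$ has a node (a vertex of valency $\ge3$). The
\emph{leg} of a leaf is the string that runs from the leaf up to, but
not including, the nearest node. Its determinant is the splice diagram
weight at this node in the direction of the leaf.

\begin{theoremA}
Let $(X,o)$ be a normal surface singularity with $\Q$HS link, and let
$w$ be a leaf of $\Gamma$ whose leg has determinant $n$. Suppose that
every leaf other than $w$ has an end curve function. Then the
following are equivalent:
\begin{enumerate}
\item $(X,o)$ is a splice quotient;
\item $(X,o)$ is $\Q$--Gorenstein;
\item $K_X-cC$ is $\Q$--Cartier for some end curve $C$ for $w$ and some
rational number $c\notin\{1,2,\dots,n-1\}$.
\end{enumerate}
If \textup{(3)} holds with $c\ne0$, then $C$ itself is the zero set of
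a function.
\end{theoremA}

No semigroup or congruence condition is assumed. The theorem says in
particular that a $\Q$--Gorenstein singularity never has exactly one
bad leaf. There is no other restriction of this kind, and none of the
excluded values of $c$ can be allowed.

\begin{theoremB}
Let $\Delta$ be a finite tree with at least one node and no vertex of
valency two, and let $T$ be any set of leaves of $\Delta$.
\begin{enumerate}
\item There is a normal surface singularity with integral homology
sphere link whose splice diagram has underlying tree $\Delta$ and whose
set of bad leaves is $T$. It can be chosen Gorenstein if and only if
$|T|\ne1$.
\item For all integers $0<c<n$ there is a singularity with integral
homology sphere link and exactly one bad leaf, such that the leg of
this leaf has determinant $n$ and $K_X-cC$ is Cartier for an end curve
$C$ for it.
\end{enumerate}
\end{theoremB}

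Theorem A is also sharp for each individual Seifert homology sphere
with at least five singular fibers (Example \ref{ex:seifert}). For
special weighted graphs fewer functions suffice; rational graphs need
none. We do not determine the possible sets of bad leaves for every
weighted graph.

The End Curve Theorem was proved for integral homology spheres in
\cite{nw2} and in general in \cite{nw3}. Okuma \cite{okuma-ect} and
Braun \cite{braun} found other proofs, and Neumann and Wahl extended it
to orbifold pairs \cite{nw4}. See \cite{wahl} for a survey and
\cite{amo} for recent work on the semigroups of end curves. All these
versions have a hypothesis at every leaf. Corollary \ref{cor:orbifold}
removes one of the hypotheses from the orbifold version as well.
Luengo-Velasco, Melle-Hern\'andez and N\'emethi \cite{lmn} showed that
the Gorenstein property alone does not suffice. Their examples include
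a Gorenstein singularity with link $\Sigma(2,13,31)$ which is not a
complete intersection, and they are the closest precedent for
Theorem~B.

Our proof of Theorem A uses the End Curve Theorem. From Okuma
\cite{okuma-pg, okuma-ect} and Braun \cite{braun} we take the idea of
treating the curve of a node as an extra end curve for each of its
branches, and of describing sections along this curve by monomials.
Duality on a partial resolution with one exceptional curve was used for
star-shaped graphs by Tomari and Watanabe \cite{tw}. Varying a curve
and measuring the change in its class by $2$--forms is the method of
Nagy and N\'emethi \cite{nn}. Gorenstein singularities were constructed
by gluings that preserve a $2$--form by Popescu-Pampu \cite{pp}. The
new ingredients are the residue arguments of Proposition
\ref{prop:smooth} and Lemma \ref{le:residue}, and the control of end
curve functions under regluing in Proposition \ref{prop:reglue}.

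Section \ref{sec:monomials} puts the End Curve Theorem in the form we
need. Theorem A is outlined in Section \ref{sec:overview} and proved in
Sections \ref{sec:central}--\ref{sec:proof}. Section \ref{sec:reglue}
proves Theorem B, and Section \ref{sec:cor} gives some consequences.

\section{End curves and monomials}\label{sec:monomials}

\subsection{Conventions}
Modifications of $(X,o)$ are regarded as germs along their exceptional
sets. A \emph{disc} in a good resolution is a smooth curve germ
transverse to the exceptional divisor at a smooth point of that
divisor. We use one symbol for a curve and for its images under
contractions. A function \emph{cuts out} a curve if this curve is its
zero set. Thus an irreducible curve on $X$ is cut out by a function if
and only if it is $\Q$--Cartier.

Let $(V,0)\to(X,o)$ be the universal abelian cover and $D$ its covering
group. Let $G$ be a Weil divisor on $X$ with $NG=\Div f$. Extracting an
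$N$--th root of $f$ gives a cyclic cover unbranched away from $o$. So
$f^{1/N}$ is a meromorphic $D$--eigenfunction on $V$ whose divisor is
the pullback of $G$ (cf.\ \cite[Lemma 8.1]{nw3}). Multiplication by
$f^{1/N}$ identifies $\cO_X(G)_o$ with an eigenspace of $\cO_{V,0}$.

\begin{ECtheorem}[\cite{nw3}]
Suppose that $(X,o)$ has $\Q$HS link and that for each leaf of $\Gamma$
an end curve function $z_i$ is given, vanishing to order $d_i$ on its
end curve. Then $(X,o)$ is a splice quotient, with the functions
$x_i=z_i^{1/d_i}$ as coordinates on $V$. In particular, the $x_i$
generate the maximal ideal of $\cO_{V,0}$.
\end{ECtheorem}

\subsection{Frames}
We will apply this theorem to resolutions that need not be minimal, and
to germs that may be smooth.

\begin{definition}
A finite set of disjoint discs $C_i$ in a good resolution is
\emph{full} if each exceptional curve meets the union of the discs and
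the other exceptional curves in at least two points. A \emph{frame} is
a full set of discs together with functions $\varphi_i$ that cut them
out. A \emph{monomial} for the frame is a meromorphic function on $X$
some positive power of which is a non-zero constant times a product of
integral powers of the $\varphi_i$.
\end{definition}

\begin{lemma}\label{le:full}
If $\Gamma$ has a node, a full set of discs contains an end curve for
each leaf of $\Gamma$. Otherwise it contains two curves which are
disjoint discs at opposite ends of a resolution whose graph is a string
(possibly a single vertex).
\end{lemma}
\begin{proof}
Contract $(-1)$--curves of valency one or two as long as there are any.
At each step discard the discs on the contracted curve, except that one
of them is kept if the valency is one. The remaining curves again form
a full set of discs.
\end{proof}

\begin{lemma}\label{le:monomials}
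Suppose $(X,o)$ has $\Q$HS link and a frame $(C_i,\varphi_i)$.
\begin{enumerate}
\item Every $\Q$--Cartier Weil divisor on $X$ is linearly equivalent to
an integral combination of the $C_i$.
\item If $G$ is such a combination, the monomials in $\cO_X(G)_o$ span
a subspace that is dense in the $\m$--adic topology.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_i$ be a root of $\varphi_i$ on $V$ with reduced zero set. The
$x_i$ generate the maximal ideal of $\cO_{V,0}$. If $\Gamma$ has a node,
this follows from Lemma \ref{le:full} and the End Curve Theorem.
Otherwise $V$ is smooth. The two discs of Lemma \ref{le:full} then have
intersection number $1/|D|$ on $X$, so their preimages have
intersection number $1$, and the corresponding $x_i$ are coordinates.

It follows that each eigenspace of $\cO_{V,0}$ is topologically spanned
by the products $\prod x_i^{b_i}$, $b_i\ge0$, that it contains. If such
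a product lies in the eigenspace belonging to $G$, then
$G\sim\sum b_iC_i$. This gives (1). For $G=\sum g_iC_i$, division by
$\prod x_i^{g_i}$ gives (2).
\end{proof}

\section{Overview of the proof}\label{sec:overview}

Let $v$ be the node nearest to the leaf $w$ of Theorem A. We contract
all exceptional curves except $E_v$, obtaining a normal surface $Y$
with one exceptional curve $F$. The given functions provide frames at
the singular points of $Y$.

The first step is to show that $F$ is smooth. If $v$ has valency at
least four, the given functions suffice for this. If $v$ has valency
three, we use the hypothesis on the canonical divisor.

An end curve $C$ for $w$ has a class $\alpha\in H^1(Y,\cO_Y)$ which
vanishes exactly when $C$ is cut out. The class of the canonical
divisor is $c\alpha$. The leading term of $\alpha$ along $F$ is a
linear functional on a space of leading terms of $2$--forms. This space
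has a basis given by effective combinations of end curves, in which $C$
has a coefficient $k$ with $0\le k<n$. A residue theorem shows that
$k-c$ times the functional is zero. So the leading term vanishes unless
$k=c=0$, and in that case it can be removed by moving $C$. After
finitely many steps $\alpha=0$.

\section{The central curve}\label{sec:central}

In Sections \ref{sec:central}--\ref{sec:proof} we work in the following
setting, which is a little more general than that of Theorem A.

\medskip
\noindent$(*)$\quad \emph{$\tilde X$ is a good resolution of a
singularity with $\Q$HS link. Its graph has a node and has leaves
$w_0,\dots,w_m$, with end curves $C_0,\dots,C_m$. The leg of $w_0$
contains no $(-1)$--curve and has determinant $n$. For $i\ge1$ a
function $z_i$ cuts out $C_i$. The divisor $K_X-cC_0$ is
$\Q$--Cartier, where $c\in\Q-\{1,\dots,n-1\}$.}
\medskip

Note that $n\ge2$. Let $v$ be the node nearest to $w_0$. Its removal
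leaves branches $\Gamma_0,\dots,\Gamma_d$, where $d\ge2$ and $\Gamma_0$
is the leg of $w_0$. The branch $\Gamma_j$ meets $E_v$ in a point
$p_j$. Let $\tilde X\to Y$ contract each $\Gamma_j$ to a normal point
$P_j$, and put $X_j=(Y,P_j)$. Each $X_j$ has $\Q$HS link. Let $F$ be
the image of $E_v$; the map $E_v\to F$ is a bijective normalization.
Write $\nu$ for the order of vanishing along $F$.

For $j\ge1$ choose a leaf $w_l$ outside $\Gamma_0\cup\Gamma_j$. On
$X_j$ the function $z_l$ cuts out $F$, and for $w_i\in\Gamma_j$ the
function
\begin{equation}\label{eq:phi}
\varphi_{il}=z_i^{\nu(z_l)}\big/z_l^{\nu(z_i)}
\end{equation}
cuts out $C_i$. These curves and functions form a frame for $X_j$.

The germ $X_0$ is a cyclic quotient singularity, so every curve on it
is cut out. As in the proof of Lemma \ref{le:monomials}, we have
$X_0=\C^2/\mu_n$ with coordinates $(u,s)$ that are eigenfunctions, and
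$$F=\{s=0\},\qquad C_0=\{u=0\}.$$
Since $\Gamma_0$ is the minimal resolution graph of $X_0$, the curve
$\{u'=0\}$ is an end curve for $w_0$ whenever $(u',s)$ is another
coordinate system of eigenfunctions.

By $(*)$ there is a meromorphic $N$--canonical form $\Omega$ on $Y$, for
some $N>0$, whose divisor is $NcC_0$ plus a multiple of $F$. Thus $F$,
all $C_i$, and $K=K_Y$ are $\Q$--Cartier on $Y$.

A normal surface is Cohen--Macaulay, so adjunction gives an exact
sequence
\begin{equation}\label{eq:adj}
0\to\omega_Y\to\omega_Y(F)\xrightarrow{\ \Res\ }\omega_F\to0 .
\end{equation}
By Rosenlicht's description \cite[Ch.~IV]{serre}, the stalk of
$\omega_F$ at $P_j$ consists of the meromorphic $1$--forms $\zeta$ at
$p_j$ such that $f\zeta$ has residue zero for all $f\in\cO_{F,P_j}$.

\begin{proposition}\label{prop:smooth}
The curve $F$ is smooth, so $F\cong\PP^1$.
\end{proposition}
\begin{proof}
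At $P_0$ the function $u^n$ restricts to a local coordinate on $E_v$.
By symmetry it remains to treat $P_1$.

Suppose first that $d\ge3$, and take $w_i\in\Gamma_2$ and
$w_l\in\Gamma_3$. The function $\varphi_{il}$ of \eqref{eq:phi} is
holomorphic at $P_1$. Its restriction to $E_v\cong\PP^1$ has $p_2$ as
its only zero and $p_3$ as its only pole. This restriction is therefore
unramified at $p_1$, and $F$ is smooth at $P_1$.

Now let $d=2$. Choose the coordinate $y$ on $E_v$ which takes the values
$0,1,\infty$ at $p_1,p_0,p_2$. The functions $\varphi_{il}$ of the frame
for $X_1$ restrict to constant multiples of powers of $y$. Hence so
does every monomial on $X_1$ of order $0$ along $F$.

By Lemma \ref{le:monomials}(1) there is a meromorphic $2$--form $\eta$
on $X_1$ whose divisor is supported on the frame. By Lemma
\ref{le:monomials}(2) there are monomials of every order along $F$, so
we may assume that $\eta$ has a simple pole along $F$. The divisor of
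$\eta^N/\Omega$ is supported on the frame, so a power of this function
is a unit times a product $\mu$ of integral powers of $z_1,\dots,z_m$.
Replace $\Omega$ by the same power of itself, and divide $\eta$ by a
root of the unit. Then $\eta^N=\mu\Omega$.

The form $\mu\Omega$ is defined on all of $Y$. Its residue is an
$N$--canonical form on $E_v$ with no zero or pole outside
$\{0,1,\infty\}$. In the chart at $P_0$ we have
$$\mu\Omega=\text{unit}\cdot u^{N(c+1)}
\Bigl(\frac{du}u\wedge\frac{ds}s\Bigr)^N,$$
and on $\{s=0\}$ the function $y-1$ is a unit times $u^n$. So the
residue has order $N\rho$ at $y=1$, where
$$\rho=\frac{c+1}n-1\ne0 .$$
Consequently, near $y=0$, $\Res\eta$ is a constant times
$y^{k_0}(1-y)^\rho\,dy$ for some integer $k_0$.

Apply Lemma \ref{le:monomials}(2) to $G=0$ and to $G=\Div\eta+F$, and
use \eqref{eq:adj}. We find that, to arbitrarily high order in $y$,
\begin{enumerate}
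\item[(a)] every element of $\cO_{F,P_1}$ is a linear combination of
powers $y^k$ that lie in $\cO_{F,P_1}$;
\item[(b)] every element of $\omega_{F,P_1}$ is a linear combination of
forms $y^k(1-y)^\rho\,dy$ that lie in $\omega_{F,P_1}$.
\end{enumerate}
Suppose $F$ is singular at $P_1$. Then $y\notin\cO_{F,P_1}$, so by (a)
all elements of $\cO_{F,P_1}$ have derivative zero at $0$. Thus
$y^{-2}dy\in\omega_{F,P_1}$. The forms in (b) have distinct orders, so
$y^{-2}(1-y)^\rho\,dy$ must lie in $\omega_{F,P_1}$. But this form has
residue $-\rho\ne0$, a contradiction.
\end{proof}

\section{Sections and residues along the central curve}
\label{sec:residues}

\subsection{Divisor classes}
The germ $Y$ retracts onto $F\cong\PP^1$. The exponential sequence
therefore identifies the vector space $H^1(Y,\cO_Y)$ with the group of
line bundles on $Y$ of degree zero on $F$. Let $G$ be a $\Q$--Cartier
divisor on $Y$. Since $F\cdot F<0$, there are $\lambda\in\Q$ and $N>0$
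such that $N(G-\lambda F)$ is Cartier of degree zero. Define
$\cl(G)\in H^1(Y,\cO_Y)$ to be $1/N$ times its class.

The map $\cl$ is additive, and $\cl(G)=0$ if and only if the image of
$G$ in $X$ is $\Q$--Cartier. With $\alpha=\cl(C_0)$, the hypotheses
$(*)$ give
\begin{equation}\label{eq:classes}
\cl(F)=\cl(C_1)=\dots=\cl(C_m)=0,\qquad \cl(K)=c\alpha .
\end{equation}

\subsection{Sections given by end curves}
For a Weil divisor $G$ on $Y$ put
$$\cG(G)=\cO_Y(G)/\cO_Y(G-F).$$
This is a torsion-free $\cO_F$--module of rank one, hence a line bundle
by Proposition \ref{prop:smooth}.

Call a divisor $A=\sum_{i=0}^m b_iC_i$ with integers $b_i\ge0$
\emph{admissible for $G$} if $A-G$ is Cartier of degree zero. Then
$\cO_Y(A-G)$ is trivial on $F$, so $\cG(A)\cong\cG(G)$. The canonical
section $1$ of $\cO_Y(A)$ thus gives a section $\sigma_A$ of $\cG(G)$,
well defined up to a non-zero constant.

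\begin{lemma}\label{le:span}
Let $G$ be a $\Q$--Cartier Weil divisor on $Y$. There is an integer $k$
with $0\le k<n$ such that:
\begin{enumerate}
\item $G-kC_0$ is Cartier at $P_0$;
\item $H^0(\cG(G))$ is spanned by sections $\sigma_A$ with $A$
admissible and $b_0=k$;
\item the subspace of sections that vanish at $P_0$ is spanned by
sections $\sigma_A$ with $A$ admissible and $b_0=k+n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j\ge1$. By Lemma \ref{le:monomials}, $G$ is linearly equivalent on
$X_j$ to a divisor $G'$ supported on the frame, and some monomial
$f\in\cO(G')$ generates $\cG(G')$ at $P_j$. Then $A_j=G'+\Div f$ is
effective and does not contain $F$. So it is a combination of the $C_i$
through $P_j$, the divisor $G-A_j$ is Cartier at $P_j$, and $1$
generates $\cG(A_j)$ there.

Similarly, since $F$ is smooth, some monomial in the maximal ideal of
$X_j$ restricts to a local coordinate on $F$. Its divisor $Q_j$ is an
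effective combination of the $C_i$ through $P_j$. It is Cartier, and
its restriction to $F$ is the point $P_j$.

At $P_0$ the module $\cO_Y(G)$ is an eigenspace of $\C\{u,s\}$. Its
image modulo $s$ is generated by some $u^k$ with $0\le k<n$. So
$A_0=kC_0$ and $Q_0=nC_0$ have the same properties.

Put $A'=A_0+\dots+A_d$. Then $G-A'$ is Cartier, of degree $e$ say, and
$1$ generates $\cG(A')$ everywhere. Hence $\cG(G)\cong\cO_{\PP^1}(e)$.
The admissible divisors $A'+iQ_1+(e-i)Q_2$, $0\le i\le e$, give
sections with zero divisors $iP_1+(e-i)P_2$. This proves (2). For (3)
use $A'+Q_0+iQ_1+(e-1-i)Q_2$, $0\le i\le e-1$.
\end{proof}

\subsection{The residue relation}
For $r\ge1$ put $G_r=K+(r+1)F$, so that
$\cG(G_r)=\omega_Y((r+1)F)/\omega_Y(rF)$. Multiplication followed by
the residue map of \eqref{eq:adj} gives a pairing
$$\langle\ ,\ \rangle\colon H^1(\cG(-rF))\times H^0(\cG(G_r))\to
H^1(\omega_F)=\C .$$

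\begin{lemma}\label{le:duality}
This pairing is perfect. Moreover, the natural map
$$H^1(\omega_F)\to H^1\bigl(\omega_Y((r+1)F)/\omega_Y\bigr)$$
is injective.
\end{lemma}
\begin{proof}
Reflexive sheaves on $Y$ are maximal Cohen--Macaulay, so
$\mathcal Ext^1_Y(-,\omega_Y)$ vanishes on them. Dualizing the sequence
that defines $\cG(-rF)$ therefore shows that multiplication induces
$$\cG(G_r)\cong\mathcal Ext^1_Y(\cG(-rF),\omega_Y)
=\mathcal Hom_F(\cG(-rF),\omega_F).$$
The first statement is now Serre duality on $F$.

In the same way, $\omega_Y((r+1)F)/\omega_Y$ is the dualizing sheaf of
the projective curve $F'$ defined by the ideal $\cO_Y(-(r+1)F)$. The
map in the second statement is dual to the restriction
$H^0(\cO_{F'})\to H^0(\cO_F)=\C$, which is onto.
\end{proof}

\begin{lemma}\label{le:residue}
Suppose $\alpha$ is the image of $\beta\in H^1(Y,\cO_Y(-rF))$, where
$r\ge1$, and let $\bar\beta$ be the image of $\beta$ in
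$H^1(\cG(-rF))$. If $A=\sum b_iC_i$ is admissible for $G_r$, then
$$(b_0-c)\,\langle\bar\beta,\sigma_A\rangle=0 .$$
\end{lemma}
\begin{proof}
Represent $\beta$ by a \v Cech cocycle $(\beta_{pq})$. By
\eqref{eq:classes} the line bundle $\cO_Y(A-G_r)$ has class
$(b_0-c)\alpha$. So the section $1$ of $\cO_Y(A)$ is given by local
sections $\eta_p$ of $\omega_Y((r+1)F)$ with
$$\eta_p=\exp\bigl((b_0-c)\beta_{pq}\bigr)\,\eta_q .$$
Their classes in $\cG(G_r)$ patch to $\sigma_A$. Since $2r\ge r+1$, the
form $\beta_{pq}^2\eta_q$ has no pole along $F$. Hence
$$\eta_p-\eta_q\equiv(b_0-c)\beta_{pq}\eta_q\pmod{\omega_Y}.$$
The right side is a cocycle in $\omega_Y(F)/\omega_Y=\omega_F$ which
represents $(b_0-c)\langle\bar\beta,\sigma_A\rangle$. The left side is
a coboundary in $\omega_Y((r+1)F)/\omega_Y$. Now apply the second part
of Lemma \ref{le:duality}.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

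\begin{theorem}\label{th:main}
Assume $(*)$. If $c\ne0$, then $C_0$ is cut out by a function. If
$c=0$, then some end curve for $w_0$ is cut out by a function.
\end{theorem}
\begin{proof}
The divisor $-F$ is $\Q$--Cartier and ample over $X$, so
$H^1(Y,\cO_Y(-rF))=0$ for large $r$. It thus suffices to show for each
$r\ge1$ that $\alpha$ comes from $H^1(Y,\cO_Y(-rF))$. If $c=0$ we allow
ourselves to change $C_0$ at each step, which does not affect $(*)$.

For $r=1$ the assertion holds because $H^1(\cO_F)=0$. Suppose $\alpha$
is the image of $\beta\in H^1(Y,\cO_Y(-rF))$. We must arrange that
$\bar\beta=0$, for then $\beta$ comes from $H^1(Y,\cO_Y(-(r+1)F))$.
Let $k$ be the integer of Lemma \ref{le:span} for $G=G_r$.

If $k\ne c$, then $\bar\beta$ is orthogonal to all of $H^0(\cG(G_r))$
by Lemmas \ref{le:span}(2) and \ref{le:residue}. So $\bar\beta=0$ by
Lemma \ref{le:duality}.

If $k=c$, then $k=c=0$ by the hypothesis on $c$. By Lemmas
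\ref{le:span}(3) and \ref{le:residue}, $\bar\beta$ is orthogonal to the
sections that vanish at $P_0$. So $\langle\bar\beta,-\rangle$ is a
multiple of evaluation at $P_0$. Since $G_r$ is Cartier at $P_0$, the
form $du\wedge ds/s^{r+1}$ is $\mu_n$--invariant. Thus $u$ and $s^r$
have the same character, and for each $\epsilon\in\C$
$$C_0'=\{u+\epsilon s^r=0\}$$
is an end curve for $w_0$.

The divisor $C_0'-C_0$ is Cartier, with equation $1+\epsilon s^r/u$ at
$P_0$. Cover $F$ by a small disc about $P_0$ and the complement of a
smaller one. Then $\cl(C_0')-\cl(C_0)$ is the image of the class
$\beta_\epsilon\in H^1(Y,\cO_Y(-rF))$ given, up to sign, by the cocycle
$\log(1+\epsilon s^r/u)$ on the overlap. Let $\sigma$ be a section of
$\cG(G_r)$, represented at $P_0$ by $h(u,s)\,du\wedge ds/s^{r+1}$. Up to
a fixed non-zero factor, $\langle\bar\beta_\epsilon,\sigma\rangle$ is
the residue of $\epsilon\,h(u,0)\,du/u$, which is $\epsilon\,h(0,0)$.
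So we can choose $\epsilon$ with $\bar\beta+\bar\beta_\epsilon=0$.
Replacing $C_0$ by $C_0'$ and $\beta$ by $\beta+\beta_\epsilon$
completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem A]
A splice quotient is the quotient of a complete intersection by a
finite group acting freely off the origin, so (1) implies (2).
Statement (2) is the case $c=0$ of (3). If (3) holds, the minimal good
resolution satisfies $(*)$ with $w_0=w$. Theorem \ref{th:main} gives an
end curve function for $w$, which cuts out $C$ if $c\ne0$. The End
Curve Theorem then gives (1).
\end{proof}

\section{Singularities with prescribed bad leaves}\label{sec:reglue}

We start from a singularity with no bad leaves, cut off one leg of its
resolution, and glue it back by the flow of a vector field. The
notation of this section is independent of the preceding ones.

\subsection{The models}
Let $\Delta$ be as in Theorem B, with leaves $1,\dots,t$, and choose one
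of its nodes as root. We construct a modification $Z\to\C^2$ with an
exceptional curve $D_v$ for each node $v$. The curve of the root is
obtained by blowing up the origin. Once $D_v$ is constructed, choose
distinct points on it, not on earlier curves, one for each edge leading
from $v$ away from the root. If the edge ends in a node, blow up the
point. If it ends in the leaf $i$, choose a disc $L_i$ through the
point. The curves $D_v$ and $L_i$ have dual graph $\Delta$.

Let $y_i$ be an equation of the smooth curve $L_i$ in $\C^2$, and let
$m_{vi}\ge1$ be its order along $D_v$. Let $h_v$ be the number of nodes
on the path from the root to $v$, ends included. The standard
$2$--form $\omega_0$ of $\C^2$ vanishes to order $h_v$ along $D_v$. At
least two leaves lie beyond $v$, and for these $m_{vi}=h_v$. As
$t\ge3$,
\begin{equation}\label{eq:sum}
\sum_i m_{vi}\ge 2h_v+1 .
\end{equation}

Choose pairwise coprime integers $n_i\ge2$, with $n_i$ prime to $m_{vi}$
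for all $v$. Put $N=\prod n_i$ and $H=\prod\mu_{n_i}$. Let $X\to\C^2$ be
the normal $H$--cover obtained by adjoining the roots
$x_i=y_i^{1/n_i}$, and let $W\to Z$ be its normalized pullback.

A meridian of $D_v$ generates $H$. So $W\to Z$ is totally ramified along
$D_v$, and the preimage $E_v$ of $D_v$ maps isomorphically onto it. The
surface $W$ has cyclic quotient singularities over the double points of
the branch divisor and is smooth elsewhere. Let $v(i)$ be the node next
to the leaf $i$. The singular point $P_i$ over $L_i\cap D_{v(i)}$ has
order $n_i$.

Resolving these points minimally gives the minimal good resolution
$(\tilde X,E)$ of $X$. It is a tree of rational curves whose splice
diagram has underlying tree $\Delta$. The leg of the leaf $i$ has
determinant $n_i$, and $x_i$ cuts out an end curve $C_i$ with
multiplicity one. The classes of the end curves generate the
discriminant group \cite[Proposition 5.1]{nw1}, so the link is an
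integral homology sphere.

Write $\nu_v$ for the order along $E_v$, so that
$\nu_v(x_i)=Nm_{vi}/n_i$. The form $\omega=\omega_0/\prod x_i^{n_i-1}$
has no zero or pole off $E$; in particular $X$ is Gorenstein. Its order
along $E_v$ is $-a_v-1$, where
\begin{equation}\label{eq:a}
a_v=N\Bigl(\sum_i\bigl(1-\tfrac1{n_i}\bigr)m_{vi}-h_v-1\Bigr).
\end{equation}

For each leaf $k$ take coordinates $(y,\sigma)$ on a small bidisc in
$Z$, with $L_k=\{y=0\}$ and $D_{v(k)}=\{\sigma=0\}$. Let
$R_k\subset E_{v(k)}$ be a thin annulus around a circle
$|y|=\text{const}$. Near $R_k$ there are coordinates $(y,s)$ on
$\tilde X$, with $s^N$ equal to $\sigma$ times a power of $y$. Let
$\tau_k$ be a torus near $R_k$ on which $|y|$ and $|s|$ are constant. It
is $H$--invariant. A $2$--form that is holomorphic near $R_k$ has
integral zero over $\tau_k$.

On the bidisc, $y_i$ is a unit times $\sigma^{m_{v(k)i}}$ for $i\ne k$,
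while $y_k$ has an extra factor $y$. So for $i,l\ne k$, with a suitable
orientation,
\begin{equation}\label{eq:periods}
\int_{\tau_k}\dlog x_i\wedge\dlog x_l=0,\qquad
\int_{\tau_k}\dlog x_k\wedge\dlog x_l
=4\pi^2\,\frac{Nm_{v(k)l}}{n_kn_l}>0 .
\end{equation}

\subsection{Regluing a leg}
Call a non-constant product $M=\prod x_i^{b_i}$ with $0\le b_i<n_i$
\emph{small} if
$$\nu_v(M)<N\quad\text{and}\quad 2\nu_v(M)<a_v
\qquad\text{for every node } v.$$
We then put $r_v=a_v-\nu_v(M)$, so that
\begin{equation}\label{eq:r}
r_v>\nu_v(M)>0,\qquad 2r_v\ge a_v+1 .
\end{equation}

\begin{proposition}\label{prop:reglue}
Let $M$ be small and let $T=\{i\mid b_i>0\}$. There is a singularity
$X'$ with the same resolution graph as $X$ whose set of bad leaves is
$T$, and which has the following property. If $|T|\ge2$, then $X'$ is
Gorenstein. If $T=\{k\}$, then $K_{X'}\sim b_kC_k$ for an end curve
$C_k$ for $k$.
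\end{proposition}

We first construct $X'$. Fix $k\in T$, and put $v=v(k)$ and $r=r_v$. If
$|T|\ge2$ let $\gamma=\dlog M$. If $T=\{k\}$ let $\gamma=\dlog x_l$ for
some $l\ne k$. By \eqref{eq:periods}, in both cases
\begin{equation}\label{eq:nonzero}
\int_{\tau_k}\dlog x_i\wedge\gamma\ne0\qquad\text{for all } i\in T.
\end{equation}
Define a vector field $\theta$ near $R_k$ by
$\iota_\theta\omega=\gamma/M$. Equivalently, for all functions $f$,
\begin{equation}\label{eq:theta}
\theta(f)\,M\omega=df\wedge\gamma .
\end{equation}
The field $\theta$ is $s^r$ times a holomorphic combination of
$\partial_y$ and $s\partial_s$. Its time one flow $\Phi$ is thus defined
near $R_k$ and fixes $R_k$ pointwise, and for $f$ holomorphic near $R_k$
\begin{equation}\label{eq:flow}
\nu_v(\theta f)\ge\nu_v(f)+r,\qquad
\nu_v(\Phi^*f-f-\theta f)\ge\nu_v(f)+2r .
\end{equation}

Write $E$ as a union of connected open sets $U_1$, $U_2$ with
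intersection $R_k$, where $U_1$ contains the leg of $k$. Let
$\tilde X_1$, $\tilde X_2$ be the germs of $\tilde X$ along them. Glue
these by $\Phi$ to a surface $\tilde X'$ containing $E$. A function on
$\tilde X'$ is then a pair $(f_1,f_2)$ with $f_1=\Phi^*f_2$ near $R_k$.
Since $\Phi$ acts trivially on the normal bundle of $R_k$, the weighted
graph is unchanged. By Grauert's criterion \cite{grauert}, $E$ contracts
to a normal singularity $X'$.

If $|T|\ge2$, then $\iota_\theta\omega=-d(1/M)$ is closed. So $\Phi$
preserves $\omega$, and $X'$ is Gorenstein. If $T=\{k\}$, we use that
$\iota_\theta(M\omega)=\gamma$ is closed. So $M\omega$ is defined on
$\tilde X'$, and $K_{X'}\sim b_kC_k$. The next two lemmas complete the
proof of the proposition.

\begin{lemma}
Every leaf $i\in T$ is bad for $X'$.
\end{lemma}
\begin{proof}
Suppose not. The link is an integral homology sphere, so a root
$(f_1,f_2)$ of the end curve function is defined on $X'$ and vanishes
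simply on the end curve. It has the same multiplicities along $E$ as
$x_i$. The restrictions of $f_1/x_i$ and $f_2/x_i$ to $E_v$ agree on
$R_k$ by \eqref{eq:flow}, and have no zeros or poles. They are thus one
constant, which we take to be $1$. By \eqref{eq:flow} again,
$$\nu_v(f_1-f_2-\theta x_i)\ge\nu_v(x_i)+r+1 .$$
As $\nu_v(M)+r=a_v$, equation \eqref{eq:theta} shows that
$$\frac M{x_i}f_1\omega-\frac M{x_i}f_2\omega-\dlog x_i\wedge\gamma$$
is holomorphic near $R_k$. Since $i\in T$, the form $(M/x_i)f_j\omega$
is holomorphic, hence closed, on $\tilde X_j-E$. The torus $\tau_k$
bounds in $\tilde X_j-E$, because it splits the link into two pieces
lying in $\tilde X_1$ and $\tilde X_2$. Hence
$\int_{\tau_k}\dlog x_i\wedge\gamma=0$, contrary to \eqref{eq:nonzero}.
\end{proof}

For the other leaves we use Laufer's duality (\cite{laufer}; see also
\cite[\S7]{nn}). It says that a class in $H^1(\tilde X',\cO)$ vanishes
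if and only if it pairs to zero with every holomorphic $2$--form $\eta$
on $\tilde X'-E$. Suppose the class is given by a \v Cech cocycle for a
cover whose overlaps are disjoint neighborhoods of annuli in $E$. Then
the pairing is the sum of the integrals of the cocycle times $\eta$ over
the corresponding tori, suitably oriented.

\begin{lemma}
No leaf $i\notin T$ is bad for $X'$.
\end{lemma}
\begin{proof}
Put $v'=v(i)$, and define a function $\chi$ near the leg of $i$ by
$$\chi\,M\omega=\dlog x_i\wedge\dlog x_k .$$
Write $(W,P_i)=\C^2/\mu_{n_i}$, with coordinates $(u,q)$ that are
eigenfunctions and with $C_i=\{u=0\}$ and $E_{v'}=\{q=0\}$. The right
side above is a unit times $du\wedge dq/uq$. Since $b_i=0$, the form
$M\omega$ is a unit times $q^{-r_{v'}-1}du\wedge dq$. So $\chi$ is a
unit times $q^{r_{v'}}/u$. For each $\epsilon\in\C$, the function
$x_i(1+\epsilon\chi)$ therefore vanishes, apart from $E$, simply along
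an end curve $C_i^\epsilon$.

Consider the divisor on $\tilde X'$ which is the sum of $C_i^\epsilon$
and the exceptional part of $\Div x_i$. It has the local equations
$x_i$ on $\tilde X_1$, $x_i(1+\epsilon\chi)$ near the leg of $i$, and
$x_i$ on the rest of $\tilde X_2$. By Laufer's duality it is principal
if
\begin{equation}\label{eq:laufer}
\pm\int_{\tau_k}\log\frac{\Phi^*x_i}{x_i}\;\eta\ \pm
\int_{\tau_i}\log(1+\epsilon\chi)\,\eta=0
\end{equation}
for all holomorphic $2$--forms $\eta$ on $\tilde X'-E$. Here the signs
are fixed. We show that this holds for a suitable $\epsilon$.

The form $\eta$ is meromorphic along $E$. Write $\eta=g_j\omega$ on
$\tilde X_j$. The divisors of $g_1$ and $g_2$ patch to a divisor on
$\tilde X'$ which is effective off $E$ and, by the adjunction formula,
numerically trivial. By negative definiteness it is effective, so the
$g_j$ are holomorphic. Since $\Phi$ preserves $\omega$ or $M\omega$,
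\eqref{eq:flow} gives $\nu_v(g_1-g_2)\ge r$ near $R_k$.

By \eqref{eq:r} and \eqref{eq:flow}, the two logarithms in
\eqref{eq:laufer} may be replaced by $\theta(x_i)/x_i$ and
$\epsilon\chi$, as this changes the integrands by holomorphic forms. The
left side becomes
$$\pm\int_{\tau_k}\frac{g_1}M\,\dlog x_i\wedge\gamma\ \pm
\epsilon\int_{\tau_i}\frac{g_2}M\,\dlog x_i\wedge\dlog x_k .$$
The tori and the logarithmic forms are $H$--invariant. So we may replace
$g_j/M$ by its average $\bar g_j$ over $H$, which is a meromorphic
function on the corresponding part of $Z$.

The function $g_j/M$ has a pole of order less than $N$ along the curve
of each node, and of order less than $n_l$ along each $C_l$. These
bounds are the ramification indices of $W\to Z$, so $\bar g_j$ is
holomorphic. Moreover $\bar g_1=\bar g_2$ on $R_k$, since $r>\nu_v(M)$.
Thus $\bar g_1$ and $\bar g_2$ restrict to a single constant $\lambda$
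on the exceptional divisor of $Z$, which is compact and connected.
Replacing them by $\lambda$ again changes the integrands by holomorphic
forms. So the left side of \eqref{eq:laufer} is
$$\lambda\Bigl(\pm\int_{\tau_k}\dlog x_i\wedge\gamma\ \pm
\epsilon\int_{\tau_i}\dlog x_i\wedge\dlog x_k\Bigr).$$
Only $\lambda$ depends on $\eta$. The last integral is non-zero by
\eqref{eq:periods}, so one value of $\epsilon$ makes the expression
vanish for all $\eta$.
\end{proof}

\subsection{Proof of Theorem B}
For (1), let the $n_i$ be distinct large primes. If $T$ is empty, take
$X$ itself. Otherwise put $M=\prod_{i\in T}x_i$. As the $n_i$ grow,
$\nu_v(M)/N$ tends to $0$, while by \eqref{eq:sum} and \eqref{eq:a} the
limit of $a_v/N$ is at least $1$. So $M$ is small and Proposition
\ref{prop:reglue} applies. No Gorenstein example has $|T|=1$, by
Theorem \ref{th:main}.

For (2), let $\Delta$ have one node $v$ and four leaves, so that $h_v$
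and all $m_{vi}$ equal $1$. Take $n_1=n$, and choose the other $n_i$ so
that $\frac1{n_2}+\frac1{n_3}+\frac1{n_4}<\frac1n$. Then
$a_v/N>2-2/n\ge 2c/n$, and $c/n<1$. Hence $M=x_1^c$ is small, and
Proposition \ref{prop:reglue} applies again.\qed

\section{Corollaries and examples}\label{sec:cor}

The graph of a splice quotient satisfies the semigroup and congruence
conditions of \cite{nw1}. So Theorem A has the following consequence.

\begin{corollary}
If $\Gamma$ violates a semigroup or congruence condition, then every
$\Q$--Gorenstein singularity with graph $\Gamma$ has at least two bad
leaves.\qed
\end{corollary}

N\'emethi and Okuma \cite{no} proved the Casson Invariant Conjecture for
singularities of splice type. With their theorem we obtain:

\begin{corollary}
Let $(X,o)$ be a normal Gorenstein surface singularity with integral
homology sphere link, and suppose that all leaves but at most one have
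end curve functions. Then $X$ is a complete intersection of splice
type, and the signature of its Milnor fiber is eight times the Casson
invariant of its link.\qed
\end{corollary}

Next let $(X,\sum n_iC_i)$ be a pair as in \cite{nw4}, where $X$ has
$\Q$HS link, the $C_i$ are irreducible curves, and $n_i\ge2$. Its
minimal orbifold resolution is the smallest good resolution on which
the $C_i$ are end curves for distinct leaves; these leaves are called
special. The Orbifold End-Curve Theorem \cite[Theorem 3]{nw4}
characterizes orbifold splice quotients by one condition for each leaf.
For a special leaf $C_i$ must be $\Q$--Cartier, and each other leaf
must have an end curve function.

\begin{corollary}\label{cor:orbifold}
If $K_X+\sum(1-\frac1{n_i})C_i$ is $\Q$--Cartier, then any one of these
conditions follows from the others.
\end{corollary}
\begin{proof}
On a cyclic quotient singularity every curve is $\Q$--Cartier, so assume
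$\Gamma$ has a node. If the omitted leaf is not special, then $X$ is
$\Q$--Gorenstein, and by minimality the leg of this leaf contains no
$(-1)$--curve. So Theorem \ref{th:main} applies with $c=0$.

Suppose the omitted leaf is that of $C_1$. Then $K_X-cC_1$ is
$\Q$--Cartier with $c=\frac1{n_1}-1<0$. The $C_i$ and the zero sets of
the given functions form a full set of discs. By Lemma \ref{le:full} we
can select from it an end curve for each leaf of $\Gamma$. If $C_1$ is
selected, it is $\Q$--Cartier by Theorem A. If not, $X$ is a splice
quotient by the End Curve Theorem. Then $K_X$ is $\Q$--Cartier, and
hence so is $C_1$.
\end{proof}

\begin{example}\label{ex:seifert}
If $\Delta$ has one node, the link of the model in Section
\ref{sec:reglue} is the Seifert homology sphere $\Sigma(n_1,\dots,n_t)$,
where the $n_i\ge2$ are arbitrary pairwise coprime integers. Here
$a_v/N=\sum(1-\frac1{n_i})-2$. For $t\ge5$ and $j\ne k$,
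$$\frac{a_v}N\ge3-\Bigl(\frac12+\frac13+\frac15+\frac17+\frac1{11}\Bigr)
>\frac53\ge2\Bigl(\frac1{n_j}+\frac1{n_k}\Bigr).$$
So $x_jx_k$ and $x_k$ are small. On every such link, therefore, any two
leaves are the bad leaves of a Gorenstein singularity, and any one leaf
is the only bad leaf of a singularity that is not $\Q$--Gorenstein.

For $\Sigma(7,11,13)$ we have $N=1001$, $a_v=690$ and
$\nu_v(x_1x_2x_3)=311$. Thus all eight sets of leaves occur as sets of
bad leaves for this one link, and exactly the five that are not
singletons occur for Gorenstein singularities.
\end{example}

\end{document}
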